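\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathscr A}
\newcommand{\m}{\mathfrak m}
\newcommand{\biv}{\partial_x\wedge\partial_y}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}

\title[classification of locally analytic Poisson structures]{a classification of locally analytic Poisson structures on a compact surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the Poisson structures on a compact surface which are locally analytic up to a smooth non-vanishing factor. The zero set may have arbitrary singularities and multiplicities, and the class omits only a set of infinite codimension. A complete set of invariants consists of the topological type, the formal types of the singular points, one period for each zero curve and, exactly when the surface is orientable and certain winding numbers vanish, a regularized volume. The same invariants classify real analytic structures up to analytic isomorphism. We also show that arbitrary smooth Poisson structures admit no Borel classification by countably many real invariants.
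\end{abstract}
\maketitle

\section{Introduction}

The \emph{local} theory of Poisson structures in dimension $2$ belongs to singularity theory. V.~Arnold \cite{Arnold} found normal forms for the simple germs, and P.~Monnier \cite{Monnier} computed the Poisson cohomology of quasi-homogeneous germs with an isolated singularity. The \emph{global} theory starts from Moser's classification of symplectic surfaces \cite{Moser} and from the work of O.~Radko \cite{Radko}. She classified the structures on a compact oriented surface that vanish linearly on disjoint smooth curves, by the arrangement of the curves, their modular periods and a regularized volume. She also proposed extending the classification to higher degeneracies.

Several cases of this problem have been solved. V.~Guillemin, E.~Miranda and A.~R.~Pires \cite{GMP} recast Radko's theorem in cohomological terms. G.~Scott \cite{Scott} treated disjoint smooth curves of multiplicity $k$, and E.~Miranda and A.~Planas \cite{MP} included non-orientable surfaces. M.~Lanius \cite{Lanius} allowed smooth curves of multiplicity one to cross like lines through a point. We know of no global classification that allows cusps, tangencies or degenerate isolated zeros.

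In this paper $\Sigma$ is a compact connected surface without boundary, orientable or not. We consider the set $\A(\Sigma)$ of Poisson structures which, near each point and in suitable smooth coordinates, are non-zero and analytic up to a smooth non-vanishing factor. It contains the classes above and all non-zero real analytic structures. It also contains every structure whose zeros have finite Milnor number, and hence every member of a generic family with finitely many parameters.

Our main result, Theorem \ref{main}, states that $\pi\in\A(\Sigma)$ is determined up to isomorphism by
\begin{itemize}
\item the topological arrangement of its zero set, with the multiplicities of the curves and the orientations of the leaves;
\item its formal types at the finitely many singular points of the zero set;
\item one regularized modular period for each closed zero curve;
\item a regularized volume, provided that $\pi$ is \emph{balanced}.
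\end{itemize}
Here $\pi$ is balanced if $\Sigma$ is orientable and, at each singular point, every non-real irreducible factor of $\pi$ has winding number zero. In all other cases there is no volume invariant. For instance, a zero of the form $y^2+x^{2k}$ destroys the volume invariant if $k$ is odd, but not if $k$ is even. If two real analytic structures have the same invariants, the isomorphism can be chosen analytic.

The main step is to define the periods and the volume in the presence of arbitrary singularities. We obtain them from the analytic continuation of integrals of $|\pi|^s\omega$, where $\omega$ is the symplectic form, after determining their poles at $s=0$ (Theorem \ref{poles}). We do not list the formal types: that local problem contains the classification of plane curve singularities. Proposition \ref{local} shows that a formal type is determined by the curve, with its multiplicities, and a finite jet.

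In Section \ref{sec:coh} we find all possible values of the periods and the volume, and identify them with coordinates on the locally trivial part of the second Poisson cohomology. Thus none of them is redundant.

Section \ref{sec:ex} gives examples on the sphere. It also shows that no such classification exists for all smooth structures. Even those with a single zero and a fixed non-zero Taylor series there cannot be classified by countably many real Borel invariants, or by countable structures (Theorem \ref{wild}).

\section{Locally analytic Poisson structures and their invariants}

\subsection{Moser's method for singular forms}

Let $\pi$ be a Poisson structure whose zero set $Z$ is nowhere dense, and let $\omega$ be the symplectic form on $\Sigma\setminus Z$. In coordinates,
\[
\pi=F\,\biv,\qquad \omega=\frac{dx\wedge dy}{F}.
\]
We call a form $\beta$ on $\Sigma\setminus Z$ \emph{polar} if locally $F^k\beta$ extends smoothly across $Z$ for some $k$. We call it \emph{admissible} if $F\beta$ and $F\,d\beta$ extend smoothly. Both classes are preserved by $d$ and by multiplication by smooth functions. When $\pi$ is analytic, an admissible form is called analytic if $F\beta$ is analytic.

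We use the argument of \cite{Moser} in the following form.

\begin{lem}\label{moser}
Let $u$ be a smooth positive function on $\Sigma$ such that $(u-1)\omega=d\eta$ with $\eta$ admissible. Then there is an isotopy $\rho_t$ preserving $Z$, with $\rho_0=\mathrm{id}$ and $\rho_1^*(u\omega)=\omega$. It is analytic if the data are. The same holds for germs at a point where $F\eta$ vanishes. If $F\eta$ is flat at that point, $\rho_1$ has the Taylor series of the identity.
\end{lem}

\begin{proof}
Put $u_t=1+t(u-1)$ and $\pi_t=\pi/u_t$. The equation $\imath_{X_t}(u_t\omega)=-\eta$ defines a vector field which is smooth across $Z$, because $F\eta$ is. By Cartan's formula, $L_{X_t}\pi_t+\dot\pi_t=0$ off $Z$, hence everywhere. So the flow of $X_t$ satisfies $\rho_t^*\pi_t=\pi$. The field $X_t$ vanishes, or is flat, wherever $F\eta$ does so.
\end{proof}

\subsection{Description of the set $\A(\Sigma)$}

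\begin{defn}
A Poisson structure is \emph{locally analytic} if each point of $\Sigma$ is the center of a smooth chart in which $F$ is the product of a smooth non-vanishing function and a real analytic function $f\not\equiv0$. The set of these structures is denoted by $\A(\Sigma)$.
\end{defn}

A smooth germ of finite Milnor number is a polynomial in suitable coordinates, and the remaining germs form a set of infinite codimension (see \cite{AGV}). This gives the inclusions stated in the introduction.

Let $p\in Z$ be the center of such a chart, and let $\m$ be the maximal ideal at $p$. Changing $f$ by a unit, we write
\[
f=h_1^{m_1}\cdots h_r^{m_r},\qquad h=h_1\cdots h_r,
\]
where the $h_j\in\C\{x,y\}$ are irreducible and pairwise non-associated, and each is either real or conjugate to another one. A non-real factor vanishes in $\R^2$ only at $p$. A real factor vanishes on an arc through $p$ and changes sign across it. We call this arc a \emph{branch}; it consists of $p$ and two \emph{half-branches}. The components of the complement of $Z$ in a small disc around $p$ are the \emph{sectors} at $p$.

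We call $p$ \emph{singular} if $dh(p)=0$. The singular points form a finite set $S$, and we take charts so small that only their centers can be singular. At a point of $Z\setminus S$ we can take $f=x^m$. There every admissible $2$-form has an admissible primitive:
\begin{equation}\label{easy}
x^{-m}g\,dx\wedge dy=d\Bigl(-x^{-m}\Bigl(\int_0^y g\,dy\Bigr)dx\Bigr).
\end{equation}

Singular points and branches do not depend on the chart. Indeed, the $h_j$ stay irreducible and non-associated as formal series, so the Taylor series of $\pi$ determines them up to formal units. A half-branch lies in $\{h_j=0\}$ exactly when $h_j$ vanishes along it to infinite order at $p$.

The components of $Z\setminus S$ are open arcs or circles, which we call \emph{edges}. Each has a multiplicity $m$. Continuing the edges through the singular points along the branches, we obtain closed curves $\gamma_1,\dots,\gamma_n$, the \emph{zero curves} of $\pi$. The rest of $Z$ consists of finitely many isolated points. By a \emph{leaf} we mean a component of $\Sigma\setminus Z$, oriented by $\omega$.

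\begin{defn}
A \emph{topological equivalence} from $\pi\in\A(\Sigma)$ to $\pi'\in\A(\Sigma')$ is a homeomorphism $\psi:\Sigma\to\Sigma'$ with $\psi(Z)=Z'$ and $\psi(S)=S'$ which preserves the multiplicities of the edges and the orientations of the leaves.
\end{defn}

\subsection{Formal types of singular points}

A \emph{formal isomorphism} from $(\pi,p)$ to $(\pi',p')$ is an invertible real formal change of variables that carries the Taylor series of $\pi$ at $p$ to that of $\pi'$ at $p'$. To pass from formal to actual isomorphisms we need a lemma.

\begin{lem}\label{primitive}
For $f$ as above there is an integer $N$ with the following property. If the Taylor series of a smooth germ $g$ lies in $\m^N$, then $g\,dx\wedge dy/f=d\eta$, where $f\eta$ is smooth and vanishes at $p$. If $g$ is analytic, or flat at $p$, then $f\eta$ can be chosen so too.
\end{lem}

\begin{proof}
After a linear change of coordinates and multiplication by units, $f$ and $h$ are Weierstrass polynomials in $y$. The smooth or analytic division theorem \cite{Malgrange} gives
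\[
g=qf+\sum_{k<\deg f}a_k(x)y^k .
\]
Formal division is unique, and for each $M$ we have $\m^N\subset(f,x^M)$ when $N$ is large. So we may assume that the $a_k$ vanish to any prescribed order. If $g$ is flat, so are $q$ and the $a_k$. The term $q\,dx\wedge dy$ has the primitive $(\int_0^xq\,dx)\,dy$. It remains to treat $g=a(x)y^k$.

Let $K$ be the field of meromorphic germs in $x$, and let $y_i(x)$ be the distinct roots of $f$. Partial fractions give $B,C\in K[y]$ with
\[
\frac{y^k}{f}=\partial_y\Bigl(\frac{Bh}{f}\Bigr)+\sum_i\frac{C(x,y_i)}{y-y_i}.
\]
On each side of the line $x=0$, a primitive is therefore
\[
\eta=-\frac{aBh}{f}\,dx+\sum_iA_i(x)\,d\log\bigl(y-y_i(x)\bigr),\qquad
A_i(x)=\int_0^xa(\xi)\,C(\xi,y_i(\xi))\,d\xi .
\]
The first term has the required properties when $a$ vanishes to high order. We have $y_i'=-(h_x/h_y)(x,y_i)$, and $h_y$ is invertible in $K[y]/(h)$. Hence $f$ times the second term is a polynomial in $y$ whose coefficients have the form $\sum_iP(x,y_i)A_i(x)$, for finitely many $P\in K[y]$ independent of $a$.

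By Puiseux's theorem $y_i=Y_i(t)$, where $x=t^\ell$ and the $Y_i$ are holomorphic. Multiplying $t$ by an $\ell$-th root of unity permutes the $Y_i$. The substitution $\xi=\lambda^\ell x$ turns the coefficient into
\begin{gather*}
\int_0^1a(\lambda^\ell x)R(\lambda,x)\,d\lambda,\\
R=\ell\lambda^{\ell-1}x\sum_iP(x,Y_i(t))\,C(\lambda^\ell x,Y_i(\lambda t)).
\end{gather*}
For some $L$ the function $\tilde R=(\lambda^\ell x)^LR$ is holomorphic in $(\lambda,t)$ for $|\lambda|<2$ and small $t$. It is invariant under the roots of unity, so it is holomorphic in $(\lambda,x)$. Writing $a(\xi)=\xi^L\tilde a(\xi)$ with $\tilde a(0)=0$, we obtain $\int_0^1\tilde a(\lambda^\ell x)\tilde R(\lambda,x)\,d\lambda$. This function is smooth, vanishes at $0$, and is analytic or flat if $a$ is. Finally, take the real part of $\eta$.
\end{proof}

\begin{prop}\label{local}
Let $\pi$ and $\pi'$ be locally analytic germs at zeros $p$ and $p'$.
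\begin{enumerate}
\item[(a)] If $u-1$ vanishes to the order $N$ of Lemma \ref{primitive}, then $\pi$ and $\pi/u$ are isomorphic. In particular, $\pi$ is analytic in some smooth chart.
\item[(b)] Every formal isomorphism from $(\pi,p)$ to $(\pi',p')$ is the Taylor series of a smooth isomorphism. The induced bijections of half-branches and of sectors depend only on the formal isomorphism.
\item[(c)] If $\pi$ and $\pi'$ are analytic, these bijections are also induced by an analytic isomorphism.
\end{enumerate}
\end{prop}

\begin{proof}
Part (a) follows from Lemmas \ref{moser} and \ref{primitive}.

A formal isomorphism gives a formal solution $(\varphi,v)$, with $v$ a unit, of the analytic equation $f'\circ\varphi=vf$. By Tougeron's theorem \cite{Tougeron}, a formal solution of a system of real analytic equations is the Taylor series of a smooth solution. For this solution $\varphi^*\omega'=u\omega$ with $u-1$ smooth and flat. Lemmas \ref{moser} and \ref{primitive} correct $\varphi$ to an isomorphism with the same Taylor series.

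Distinct half-branches have finite order of contact. So two diffeomorphism germs that carry $Z$ to $Z'$ and agree to high order act in the same way on half-branches. Having the same differential, they also act in the same way on sectors. This proves (b).

By Artin's theorem \cite{Artin}, there is also an analytic solution that agrees with the formal one to any given order. Then $u$ is analytic and $u-1\in\m^N$. The correction is now an analytic isotopy, which preserves each half-branch and each sector. This proves (c).
\end{proof}

\subsection{Regularized integrals and winding numbers}

\begin{defn}
The \emph{winding number} $w_j$ of a non-real factor $h_j$ is the degree of $h_j/|h_j|$ on a small circle around $p$ in $\R^2$.
\end{defn}

Fix a Riemannian metric and let $|\pi|$ be the norm of $\pi$. Let $U$ be a chart centered at $p\in Z$, oriented by its coordinates. Let $\sigma$ be either $1$ or $\sgn h_j$ for a real factor $h_j$. For a polar $2$-form $\beta$ with compact support in $U$, possibly complex-valued, put
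\[
I^\sigma(s,\beta)=\int_U\sigma\,|\pi|^s\beta,\qquad \operatorname{Re}s\gg0 .
\]
By Atiyah's theorem \cite{Atiyah}, the product of $|f|^s$ with the characteristic function of a set defined by analytic inequalities extends to a meromorphic family of distributions on $U$, with poles of order at most $2$. So near $s=0$ we have
\[
I^\sigma(s,\beta)=\sum_{k\ge-2}I_k^\sigma(\beta)\,s^k,
\]
and $g\mapsto I^\sigma_k(g\,dx\wedge dy/f^l)$ is a distribution for all $k$ and $l$. If $\eta$ is a compactly supported polar $1$-form, Stokes' theorem for $\sigma|\pi|^s\eta$ with $\operatorname{Re}s\gg0$ gives
\begin{equation}\label{stokes}
I^\sigma_k(d\eta)=-I^\sigma_{k-1}(d\log|\pi|\wedge\eta).
\end{equation}

Suppose first that $p\notin S$. Write $f=x^m$ and $\beta=x^{-l}g\,dx\wedge dy$, and expand $g$ in powers of $x$, with coefficients $g_i(y)$. Integration in $x$ shows that $I^1$ is holomorphic at $0$. Its value there is the Hadamard finite part of $\int\beta$, which is the principal value if $l=1$. It also shows that $I^{\sgn x}$ has at most a simple pole, with
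\begin{equation}\label{edge}
I_{-1}^{\sgn x}(\beta)=\frac2m\int g_{l-1}(y)\,dy .
\end{equation}
For a form $\frac{dx}{x}\wedge\alpha$ with $\alpha$ smooth, the last integral is that of its \emph{residue} $\alpha|_{x=0}$.

The next theorem treats singular points. Topological criteria for poles of integrals of this kind go back to the work of Barlet and Mardhy \cite{BM}; we give a direct proof of the statement we need.

\begin{thm}\label{poles}
\begin{enumerate}
\item[(a)] For a real factor $h_j$, the function $I^{\sgn h_j}(s,\beta)$ has at most a simple pole at $s=0$.
\item[(b)] The function $I^1(s,\beta)$ is holomorphic at $s=0$ for all $\beta$ if and only if all winding numbers at $p$ vanish.
\end{enumerate}
The residue in \emph{(a)}, and the value at $0$ in \emph{(b)} when the winding numbers vanish, are unchanged if $|\pi|$ is multiplied by a smooth positive function. They vanish on differentials of compactly supported polar $1$-forms.
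\end{thm}

\begin{proof}
We first show that every germ at $0\in\C^2$ of a meromorphic $2$-form with poles on $\{f=0\}$ can be written as
\begin{equation}\label{span}
\sum_ic_i\,d\log f\wedge d\log h_i+d\eta,\qquad c_i\in\C,
\end{equation}
with $\eta$ meromorphic with poles on $\{f=0\}$. By Grothendieck's comparison theorem \cite[Theorem 2]{Groth}, these meromorphic germs compute the cohomology of the complement of $\{f=0\}$ in a small ball. This complement retracts onto the complement of a link with $r$ components in $S^3$. By Alexander duality, its second cohomology has dimension $r-1$.

The integral of (\ref{span}) over a thin torus around the $l$-th component of the link is a non-zero constant times
\[
\sum_{i\ne l}n_{il}\,m_im_l\Bigl(\frac{c_i}{m_i}-\frac{c_l}{m_l}\Bigr),
\]
where $n_{il}>0$ is the intersection multiplicity of $h_i$ and $h_l$. If all these sums vanish, then $c_i/m_i$ is independent of $i$: choose $l$ where its real part, or its imaginary part, is largest. So the forms $d\log f\wedge d\log h_i$ span a subspace of dimension $r-1$ in cohomology. This proves (\ref{span}).

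Let $\chi$ be a radial cut-off function with small support, equal to $1$ near $p$. Put
\[
\theta_i=d(\chi\,d\log h_i)=d\chi\wedge d\log h_i .
\]
These forms vanish near $p$. Along the branch $\{h_j=0\}$ the form $\theta_i$ is smooth for $i\ne j$, while $\theta_j$ has residue $-d\chi$, whose integral over the branch is zero. By (\ref{edge}),
\begin{equation}\label{theta1}
I^{\sgn h_j}_{-1}(\theta_i)=0 .
\end{equation}
For real $h_i$, the principal value of $d\log h_i$ away from $p$ is the distributional differential of $\log|h_i|$. For non-real $h_i$ we integrate in polar coordinates. This gives
\begin{equation}\label{theta2}
I_0^1(\theta_i)=
\begin{cases}0,&h_i\text{ real},\\ -2\pi\sqrt{-1}\,w_i,&h_i\text{ non-real}.\end{cases}
\end{equation}
If some $w_i\ne0$, then $I^1_{-1}\ne0$ by (\ref{stokes}) and (\ref{theta2}). This is one half of (b).

Now put $k_0=-1$ in case (a). In case (b) put $k_0=0$ and assume that all $w_i$ vanish. Let $k$ be the least index with $I_k^\sigma\neq0$, and suppose that $k<k_0$. Then $I_k^\sigma$ vanishes on forms supported away from $p$, so its value on $\beta=g\,dx\wedge dy/f^l$ depends only on a finite jet of $g$ at $p$. By (\ref{stokes}), it also vanishes on forms that have a polar primitive near $p$.

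Replace $g$ near $p$ by a Taylor polynomial and apply (\ref{span}). Since $d\log|\pi|-d\log f$ is the differential of a smooth function,
\[
I^\sigma_k(\beta)=\sum_ic_i\,I^\sigma_k(\chi\,d\log|\pi|\wedge d\log h_i)=-\sum_ic_i\,I^\sigma_{k+1}(\theta_i).
\]
If $k+1<k_0$, the last sum is zero because the $\theta_i$ vanish near $p$. If $k+1=k_0$, it is zero by (\ref{theta1}) or (\ref{theta2}). This contradicts the choice of $k$.

Thus the expansion has no terms below $s^{k_0}$. The coefficient $I^\sigma_{k_0}$ is then unchanged when the integrand is multiplied by $e^{sv}=1+O(s)$ with $v$ smooth, and it vanishes on exact forms by (\ref{stokes}).
\end{proof}

\subsection{Modular periods and the regularized volume}

Let $\gamma$ be an oriented zero curve of multiplicity $m$. For $\beta$ supported in a chart $U$, put
\[
T_\gamma(\beta)=\frac m2\sum_jI_{-1}^{\sgn h_j}(\beta).
\]
The sum is over the branches of $\gamma$ in $U$, and the sign of $h_j$ is chosen so that $h_j>0$ to the right of its branch. Reversing the orientation of $U$ reverses both the integral and $\sgn h_j$. So $T_\gamma$ does not depend on the chart, and a partition of unity extends it to all polar $2$-forms on $\Sigma$. If $\beta$ vanishes near $S$, then $T_\gamma(\beta)$ is a sum of contributions $T_e(\beta)$ of the edges $e\subset\gamma$, computed by (\ref{edge}).

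\begin{defn}
The \emph{modular period} of $\pi$ along $\gamma$ is $T_\gamma(\pi)=T_\gamma(\omega)$. The structure $\pi$ is \emph{balanced} if $\Sigma$ is orientable and all winding numbers at all singular points vanish. In that case we choose an orientation of $\Sigma$, put
\[
V(\beta)=\Bigl(\int_\Sigma|\pi|^s\beta\Bigr)\Big|_{s=0}
\]
for polar $\beta$, and call $V(\pi)=V(\omega)$ the \emph{regularized volume}.
\end{defn}

By Theorem \ref{poles}, being balanced does not depend on the charts. The functionals $T_\gamma$ and $V$ do not depend on the metric, and they are the same for $\pi$ and for its smooth positive multiples. They vanish on differentials of polar $1$-forms.

For $\pi=cz\,\partial_z\wedge\partial_\theta$ the period along $\{z=0\}$, oriented by $\theta$, is $2\pi/c$. For a structure that vanishes linearly on smooth curves, $V(\pi)$ is the principal value of $\int\omega$. So in that case we recover the invariants of \cite{Radko}.

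\section{A classification of locally analytic Poisson structures}

\begin{thm}\label{main}
Two structures $\pi\in\A(\Sigma)$ and $\pi'\in\A(\Sigma')$ are isomorphic if and only if there is a topological equivalence $\psi$ from $\pi$ to $\pi'$ such that:
\begin{enumerate}
\item for each $p\in S$ there is a formal isomorphism from $(\pi,p)$ to $(\pi',\psi(p))$ that acts on half-branches and sectors as $\psi$ does;
\item $T_\gamma(\pi)=T_{\psi(\gamma)}(\pi')$ for each oriented zero curve $\gamma$;
\item if $\pi$ is balanced, then $V(\pi)=V(\pi')$ for orientations of $\Sigma$ and $\Sigma'$ that correspond under $\psi$.
\end{enumerate}
The isomorphism can be chosen to act on oriented edges and on leaves as $\psi$ does. If the surfaces and the structures are real analytic, it can be chosen real analytic.
\end{thm}

By Proposition \ref{local}, condition (1) implies that $\psi$ maps zero curves to zero curves and that $\pi'$ is balanced if $\pi$ is. So (2) and (3) make sense.

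The proof uses three lemmas. In the analytic case we use the following facts \cite{Cartan,Grauert}. A real analytic manifold embeds analytically in a Euclidean space. A coherent analytic sheaf on it is generated by global sections (Theorem A) and has no higher cohomology (Theorem B).

\begin{lem}\label{global}
Let $\beta$ be an admissible $2$-form with an admissible primitive $\eta_p$ near each $p\in S$. Suppose that $T_\gamma(\beta)=0$ for all $\gamma$, and that $V(\beta)=0$ if $\pi$ is balanced. Then $\beta$ has an admissible primitive on $\Sigma$. It can be chosen analytic if $\pi$, $\beta$ and the $\eta_p$ are analytic.
\end{lem}

\begin{proof}
We reduce $\beta$ to zero by adding differentials of admissible forms. This does not change $T_\gamma(\beta)$ or $V(\beta)$. Let $\chi_p$ be a radial cut-off function at $p$. Subtracting $\sum_pd(\chi_p\eta_p)$, we may assume that $\beta$ vanishes near $S$.

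\emph{Step 1: the numbers $T_e$.} Suppose that two consecutive edges of $\gamma$ are joined at $p$ by the branch $\{h_j=0\}$. The form $d(\chi_p\,d\log h_j)$ vanishes near $S$ and has residue $-d\chi_p$. It contributes $-1$ to $T_e$ for the incoming edge, $+1$ for the outgoing edge, and nothing else. Since $\sum_{e\subset\gamma}T_e(\beta)=0$, we can add multiples of these forms so that every $T_e(\beta)$ vanishes.

\emph{Step 2: the poles.} Let $e$ be an edge of multiplicity $m$. By a partition of unity, the singular part of $\beta$ along $e$ is a finite sum of forms $x^{-l}g\,dx\wedge dy$, where $l\le m$ and $g$ is supported in a chart centered on $e$. For $l\ge2$ the form $x^{1-l}g\,dy$ is admissible, and
\[
d(x^{1-l}g\,dy)=\bigl((1-l)x^{-l}g+x^{1-l}g_x\bigr)dx\wedge dy .
\]
So we may assume that $\beta$ has a simple pole along $e$. Its residue is a compactly supported $1$-form on $e$ with integral $T_e(\beta)=0$. It therefore equals $dq$ with $q\in C_c^\infty(e)$. Extend $q$ to a function on $\Sigma$ whose support avoids $S$ and the other edges. Then $\beta+\frac1m\,d(q\,d\log|\pi|)$ has zero residue, so it is smooth along $e$.

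\emph{Step 3: the integral.} Now $\beta$ is smooth and compactly supported in the connected surface $\Sigma\setminus S$. If $\Sigma$ is not orientable, then $H^2_c(\Sigma\setminus S)=0$. Otherwise the only obstruction to a compactly supported primitive is $\int\beta$. If $\pi$ is balanced, then $\int\beta=V(\beta)=0$. If not, some factor $h_j$ at some point $p$ has $w_j\ne0$. The form $d(\chi_p\operatorname{Im}d\log h_j)$ is smooth, vanishes near $S$, and has integral $\pm2\pi w_j$. Adding a multiple of it makes $\int\beta=0$. This completes the construction of a primitive $\eta$ of the original form.

\emph{Step 4: the analytic case.} Near $p\in S$, the form $\eta-\eta_p$ is a combination of the $d\log h_j$, so $\eta$ is analytic there. Cover $\Sigma$ by small analytic charts $U_a$, each singular point lying in only one. We claim that $\eta=\eta_a+dP_a$ on $U_a$, where $\eta_a$ is admissible and analytic and $(f/h)P_a$ is smooth.

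Near $S$ take $P_a=0$. Off $Z$, where $f=h=1$, use the Poincar\'e lemma. On an edge, subtract from $\eta$ the analytic primitive (\ref{easy}). The remainder $x^{-m}(A\,dx+B\,dy)$ is closed, so $x$ divides $B$. Subtracting $d(x^{-m}\int_0^yB\,dy)$ leaves a form $x^{-m}A_1(x)\,dx$. By Taylor's formula this equals $c\,dx/x+d(x^{1-m}A_2(x))$ with $A_2$ smooth. The claim follows.

The same computation, applied to the closed analytic form $\eta_b-\eta_a=d(P_a-P_b)$, shows that $(f/h)(P_a-P_b)$ is analytic. So the $P_a-P_b$ form a cocycle in the invertible analytic sheaf locally generated by $h/f$. By Theorem B, $P_a-P_b=Q_a-Q_b$ for sections $Q_a$ of this sheaf. The forms $\eta_a+dQ_a$ are admissible and analytic, and they agree on overlaps. They define the required primitive.
\end{proof}

\begin{lem}\label{diffeo}
Let $\psi$ be a topological equivalence. For each $p\in S$, let $\varphi_p$ be an isomorphism of germs $(\pi,p)\to(\pi',\psi(p))$ that acts on half-branches and sectors as $\psi$ does. Then there is a diffeomorphism $\varphi:\Sigma\to\Sigma'$ that equals $\varphi_p$ near each $p$, acts on oriented edges and leaves as $\psi$ does, and satisfies $\varphi^*\omega'=u\omega$ with $u$ smooth and positive on $\Sigma$.
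\end{lem}

\begin{proof}
Take small discs $D_p$ around the singular points. Complete their union to a closed regular neighborhood $W$ of $Z$ by adding a band along each edge. For a circular edge the band is an annulus or a M\"obius band, and $\psi$ preserves its type. Construct $W'$ in the same way from the discs $\varphi_p(D_p)$.

The maps $\varphi_p$ send the ends of an edge, and its two sides at each end, where $\psi$ sends them. Hence they extend over the bands to a diffeomorphism $W\to W'$ that carries $Z$ to $Z'$ and acts on oriented edges and their sides as $\psi$ does. In particular it preserves the orientations of the leaves.

For a leaf $L$, the surface $L\setminus\operatorname{int}W$ is compact, connected and oriented, and its boundary circles correspond to the ends of $L$. It has the same genus as $\psi(L)\setminus\operatorname{int}W'$, and our map matches the oriented boundaries of these two surfaces. By the classification of surfaces, it extends smoothly over each leaf.

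Near $S$ we have $u=1$. Along an edge, $\pi$ and $\varphi^*\pi'$ vanish to the same order, so $u$ is smooth and non-zero there. It is positive because the orientations of the leaves agree.
\end{proof}

\begin{lem}\label{approx}
In Lemma \ref{diffeo}, suppose that $\pi$, $\pi'$ and the $\varphi_p$ are analytic, and let $N$ be given. Then there is an analytic diffeomorphism $\varphi_1$ that acts on oriented edges and leaves as $\psi$ does and satisfies $\varphi_1^*\omega'=u_1\omega$, where $u_1$ is analytic and positive and $u_1-1$ vanishes to order $N$ on $S$.
\end{lem}

\begin{proof}
The reduced equations $h$ generate an invertible sheaf of ideals. By Theorem A it is generated by finitely many global sections $s_i$. We normalize the local generators by $h^2=\sum s_i^2$, so that $h$ is defined on $\Sigma$ up to sign. We define $h'$ on $\Sigma'$ in the same way. Then $h'\circ\varphi=\pm vh$ with $v$ smooth and positive. This holds near $S$ because $\varphi$ is an analytic isomorphism there, and along the edges because $h'\circ\varphi$ and $h$ both vanish linearly.

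Let $E\supset S$ be a finite set that meets every edge and every leaf. Choose $k$ with $\m_p^k\subset(h,h_x,h_y)$ for all $p\in E$. Then $|h|+|dh|\ge c\operatorname{dist}(\cdot,E)^k$ on $\Sigma$ for some $c>0$.

Fix a large $l$. Approximate $(\varphi,v)$ in the $C^{k+l+1}$ topology by an analytic pair $(\tilde\varphi,\tilde v)$ with the same $(k+l)$-jets on $E$. This is possible by embedding the surfaces, using polynomial approximation and interpolation, and retracting analytically onto $\Sigma'$. Put $\tilde h=\pm(h'\circ\tilde\varphi)/\tilde v$, with the sign for which it is close to $h$, and put
\[
H_t=h+t(\tilde h-h),\qquad -1<t<2 .
\]
If the approximation is close enough, then $\tilde\varphi$ is a diffeomorphism, and the inequality above shows that $H_t$ and $dH_t$ have no common zero outside $E$. At a point $(p,t)$ with $p\in E$, Nakayama's lemma gives $\m_p^k\subset(H_t,\partial_xH_t,\partial_yH_t)$, while $\tilde h-h\in\m_p^{k+l+1}$. So the equation
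\[
X_tH_t+a_tH_t=h-\tilde h
\]
has local analytic solutions on $\Sigma\times(-1,2)$, where $a_t$ is a function and $X_t$ is a vector field on $\Sigma$ with zero $l$-jet on $E$. The equation does not depend on the sign of $h$. By Theorem B it has a global solution of the same kind.

The flow $\rho_t$ of $X_t$ satisfies $\frac{d}{dt}(H_t\circ\rho_t)=-(a_tH_t)\circ\rho_t$. Hence $\varphi_1=\tilde\varphi\circ\rho_1$ pulls $h'$ back to a non-vanishing multiple of $h$. It has the same $l$-jets as $\varphi$ on $E$, so it acts in the same way on oriented edges and leaves. At $p\in S$ it matches the irreducible factors of $h'$ with those of $h$. For large $l$ it matches them as $\varphi_p$ does, since $h_i\notin(h_j)+\m_p^l$ for $i\ne j$.

Thus all multiplicities are preserved, and $u_1$ is analytic and nowhere zero. It is positive because it equals $u$ on $E\setminus Z$. Finally, $\varphi_1^*\pi'-\pi=(1/u_1-1)\pi$ vanishes to order $l$ on $S$. This gives the last assertion when $l$ is large.
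\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
An isomorphism is a topological equivalence, and it satisfies (1)--(3) because the invariants do not depend on charts or metrics.

Conversely, let $\psi$ satisfy (1)--(3). Proposition \ref{local}(b) gives local isomorphisms $\varphi_p$, and Lemma \ref{diffeo} gives $\varphi$ with $\varphi^*\omega'=u\omega$. The admissible form $\beta=(u-1)\omega$ vanishes near $S$. The functionals $T_\gamma$ and $V$ are the same for $\pi$ and for $\varphi^*\pi'=\pi/u$. Therefore
\[
T_\gamma(\beta)=T_{\psi(\gamma)}(\pi')-T_\gamma(\pi)=0,
\]
and likewise $V(\beta)=0$ in the balanced case. By Lemma \ref{global}, $\beta$ has an admissible primitive. By Lemma \ref{moser}, $\varphi\circ\rho_1$ is an isomorphism. The isotopy $\rho_t$ preserves $Z$ and $S$, hence each oriented edge and each leaf.

In the analytic case, take the $\varphi_p$ from Proposition \ref{local}(c) and replace $\varphi$ by the map $\varphi_1$ of Lemma \ref{approx}. For large $N$, Lemma \ref{primitive} gives analytic admissible primitives of $(u_1-1)\omega$ near $S$. The same argument now applies, with the analytic parts of Lemmas \ref{global} and \ref{moser}.
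\end{proof}

\begin{cor}
Real analytic Poisson structures on compact connected surfaces are analytically isomorphic whenever they are smoothly isomorphic.
\end{cor}

\begin{rem}
If the surfaces are oriented, the isomorphism preserves orientation exactly when $\psi$ does, since both act in the same way on oriented leaves. So the theorem also gives the classification up to orientation-preserving isomorphism. When $S$ is empty and all multiplicities are one, this is Radko's theorem.
\end{rem}

\section{Poisson cohomology and deformations of locally analytic Poisson structures}\label{sec:coh}

Let $\pi\in\A(\Sigma)$ have $n$ zero curves. Put $\varepsilon=1$ if $\pi$ is balanced and $\varepsilon=0$ otherwise. The group $H^2_\pi(\Sigma)$ is the space of bivector fields modulo those of the form $L_X\pi$. We call a class \emph{locally trivial} if it vanishes in a neighborhood of each point. (For the local groups in the quasi-homogeneous case, see \cite{Monnier}.)

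\begin{thm}
The periods and, in the balanced case, the volume define an isomorphism from the space of locally trivial classes in $H^2_\pi(\Sigma)$ onto $\R^{n+\varepsilon}$.
\end{thm}

\begin{proof}
To a bivector $\nu=G\,\biv$ assign the polar form $\beta_\nu=-G\,dx\wedge dy/F^2$, which is the variation of $\omega$ in the direction $\nu$. Then $L_X\pi$ corresponds to $d(\imath_X\omega)$. So coboundaries correspond exactly to the forms $d\eta$ with $F\eta$ smooth, and $T_\gamma$ and $V$ descend to $H^2_\pi(\Sigma)$.

Suppose that $\beta_\nu=d\eta_a$ on the sets of a cover, with $F\eta_a$ smooth, and let $\chi_a$ be a subordinate partition of unity. The form
\[
\beta_\nu-d\sum_a\chi_a\eta_a=-\sum_ad\chi_a\wedge\eta_a
\]
is admissible and has local admissible primitives. Injectivity now follows from Lemma \ref{global}.

For surjectivity, take one form $x^{-1}g\,dx\wedge dy$ for each zero curve, with $g$ a bump function at a point of an edge, together with a bump form in a leaf. They give locally trivial classes by (\ref{easy}), and their images span $\R^{n+\varepsilon}$.
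\end{proof}

We next determine which values of the invariants occur. Call a zero curve \emph{stable} if it has multiplicity one and contains no singular point. The residue of $\omega$ does not vanish on a stable curve, and we orient the curve so that its period is positive. This orientation is determined by the orientations of the adjacent leaves. We orient the other curves arbitrarily. Let $n_0$ be the number of stable curves.

\begin{cor}\label{moduli}
Suppose that $Z\neq\emptyset$. Consider the structures related to $\pi$ by a topological equivalence satisfying condition \emph{(1)} of Theorem \ref{main}. The periods and the volume identify their isomorphism classes with
\[
\bigl((\R^+)^{n_0}\times\R^{\,n-n_0+\varepsilon}\bigr)/\Gamma ,
\]
where $\Gamma$ is the finite group of signed permutations induced by such equivalences from $\pi$ to itself.
\end{cor}

\begin{proof}
By Theorem \ref{main}, it suffices to realize all these values by forms $u\omega$ with $u>0$ and $u=1$ near $S$. We adjust one curve at a time, and then the volume.

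If $\gamma$ has multiplicity one, replacing $\omega$ by $u\omega$ changes $T_\gamma$ by $\int_\gamma(u-1)\alpha$, where $\alpha$ is the residue of $\omega$. On a stable curve this gives every positive period. Otherwise $\gamma$ has an edge $e$ ending at a singular point. Along $e$, the form $\alpha$ measures the time of the flow of $F_x\partial_y-F_y\partial_x$, and this field vanishes at the singular point. So $\int_e|\alpha|=\infty$, and every real period occurs.

If $\gamma$ has multiplicity $m\ge2$, add to $\omega$ the form $c\,\chi(x/\delta)\chi(y)\,dx\wedge dy/x$ in a chart on an edge, where $\chi$ is a cut-off function. This changes $T_\gamma$ by $\pm c\int\chi$. The corresponding factor is $u=1+O(\delta^{m-1})$, which is positive for small $\delta$.

Finally, every leaf has infinite area, since it is adjacent to an edge or to an isolated zero, where $F=O(x^2+y^2)$. Taking $u-1$ compactly supported in a leaf, we obtain every real volume without changing the periods.
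\end{proof}

\section{Examples: Poisson structures with one singular point}\label{sec:ex}

\subsection{Locally analytic structures on the sphere}

A germ with an isolated zero extends to a structure on $S^2$ with no other zeros. Any two such extensions are topologically equivalent. There are no zero curves and there is only one sector. Orienting the sphere by $\omega$, we obtain the following from Corollary \ref{moduli}.

\begin{cor}
Fix the formal type of a locally analytic germ with an isolated zero, and consider the structures in $\A(S^2)$ with exactly one zero, of this type. If some winding number is non-zero, they are all isomorphic. Otherwise their isomorphism classes are parametrized by $V\in\R$.
\end{cor}

\begin{example}
The factors $y\pm\sqrt{-1}\,x^k$ of $y^2+x^{2k}$ have winding numbers $\mp1$ for odd $k$, and $0$ for even $k$. So the germ $(y^2+x^{2k})\biv$ has a unique extension to $S^2$ without further zeros if $k$ is odd, and a one-parameter family of extensions if $k$ is even. For $k=1$ this reflects the familiar fact that dilations are Poisson maps.
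\end{example}

\begin{example}
Consider the structures on $S^2$ that vanish on one simple closed curve, linearly except at one ordinary cusp. By \cite{Arnold}, the germ at the cusp is isomorphic to $(y^2-x^3)\biv$. Orient the sphere by the leaf that contains the thin sector, and orient the curve as the boundary of this leaf. The moduli space is then $\R^2$, with coordinates $T$ and $V$. Unlike the period of a stable curve, $T$ can have either sign or be zero.
\end{example}

\subsection{Smooth structures which cannot be classified}

We now show that no theorem of the above kind holds for all smooth Poisson structures. A \emph{classification by countable structures} is a Borel map that assigns to each object a countable structure, such as a graph or a group, so that two objects are isomorphic exactly when the assigned structures are. A classification by countably many real Borel invariants is a special case.

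We use a consequence of Hjorth's turbulence theorem \cite[Chapter 3]{Hjorth}. Suppose that a Borel map from $\R^{\mathbb N}$ to countable structures sends $t$ and $t'$ to isomorphic structures whenever $t-t'\in\ell^1$. Then it is constant up to isomorphism on a comeager set.

\begin{thm}\label{wild}
On the sphere, and on any compact connected oriented surface, there is a continuous family $\pi_t$, $t\in\R^{\mathbb N}$, of smooth Poisson structures which admits no classification by countable structures. The $\pi_t$ are smooth positive multiples of one another, vanish at a single point, and have Taylor series $y^2\biv$ there.
\end{thm}

\begin{proof}
We index sequences by $n\ge2$. Let $\chi$ be a cut-off function supported in $(3/4,5/4)$ and equal to $1$ near $1$. Let $\kappa$ be one supported in $(-1,1)$ and equal to $1$ near $0$. Both take values in $[0,1]$. Put $\delta_n=e^{-(n!)^3}$ and $\chi_n(x)=\chi(n!\,|x|)$. The $\chi_n$ have disjoint supports. The function
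\[
\phi(x)=\Bigl(1-\sum_n\chi_n\Bigr)e^{-1/x^2}+\sum_n\chi_n\cdot\bigl(\delta_n(|x|-1/n!)^2+\delta_n^3\bigr)
\]
is smooth, even, flat at $0$ and positive elsewhere. Put $F=y^2+\phi(x)$ on a coordinate square $|x|,|y|\le1$, and extend $F\biv$ to a structure $\pi$ that vanishes only at the origin.

Let $g_n=\delta_n\sgn(x)\chi_n(x)\kappa(y)$. The form $g_n\omega$ is smooth, and its integral is zero by symmetry. So $g_n\omega=d\eta_n$ with $\eta_n$ smooth on $\Sigma$. Fix a $1$-Lipschitz homeomorphism $\vartheta:\R\to(0,1)$ and put
\[
\tau_n=\vartheta\Bigl(\frac{t_n}{1+\|\eta_n\|_{C^n}}\Bigr),\qquad
\pi_t=\frac{\pi}{1+\sum_n\tau_ng_n}.
\]
The series converges in $C^\infty$, uniformly in $t$, and its sum is flat at the origin. So the family is continuous and has the properties in the last sentence of the theorem.

If $t-t'\in\ell^1$, then $\sum_n(\tau_n'-\tau_n)\eta_n$ converges in $C^\infty$ to a primitive of $\omega_{t'}-\omega_t$. By Lemma \ref{moser}, $\pi_t$ and $\pi_{t'}$ are isomorphic.

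Conversely, let $\varphi$ be an isomorphism from $\pi_t$ to $\pi_{t'}$. It fixes the origin, and near the origin the coefficients satisfy
\begin{equation}\label{jac}
F_{t'}\circ\varphi=JF_t,\qquad J=\det D\varphi .
\end{equation}
At $z_n=(1/n!,0)$ we have $F_t=O(\delta_n^3)$ and $dF_t=0$. Write $\varphi(z_n)=z_n'=(x'_n,y'_n)$. Then $F(z'_n)=O(\delta_n^3)$, so $y_n'=O(\delta_n^{3/2})$. Since $\varphi$ is bi-Lipschitz, $|x_n'|$ is comparable to $1/n!$. Hence, for large $n$, we have $\chi_k(x_n')=0$ for all $k\ne n$, and $e^{-1/(x_n')^2}\ge\delta_n$. The bound $\phi(x_n')=O(\delta_n^3)$ now forces $|x'_n|=1/n!+O(\delta_n)$. So $\chi_n=\kappa=1$ near $z_n'$ for large $n$, and
\[
\det\Hess F_t(z_n)=\frac{4\delta_n}{(1+\tau_n\delta_n)^2},\qquad
\det\Hess F_{t'}(z_n')=\frac{4\delta_n}{(1\pm\tau'_n\delta_n)^2}.
\]

Differentiating (\ref{jac}) once gives $dF_{t'}(z_n')=O(\delta_n^3)$. Differentiating it twice gives
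\[
D\varphi^{\mathsf T}\,\Hess F_{t'}(z_n')\,D\varphi=J\Hess F_t(z_n)+O(\delta_n^3).
\]
So the two determinants differ by $O(\delta_n^3)$, which means that $\tau_n\mp\tau_n'=O(\delta_n)$. Both numbers are positive, so in either case $\tau_n-\tau_n'\to0$.

For fixed $t'$, the set of $t$ with $\pi_t\cong\pi_{t'}$ is therefore contained in the union over $k$ of the closed nowhere dense sets
\[
\{t:\ |\tau_n-\tau'_n|\le1/4\text{ for all }n\ge k\}.
\]
Every isomorphism class is thus meager. By Hjorth's theorem, a classification by countable structures would give a comeager class, which is impossible.
\end{proof}

\end{document}
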